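\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\title{Core Stability in the Bus Stop Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the placement of a limited number of bus stops along a road. Each agent travels between two terminals, and each coalition is entitled to a proportional share of the stops. For the case in which only walking is costly, \citet{BEL25} showed that justified representation and a $2$-approximation of the core can always be achieved. They left open whether the core itself is always nonempty.

We show that it is not. For every riding cost below the walking cost, there is an instance with $45$ agents in which every solution is blocked by a coalition that uses three stops. When riding is free, three is the smallest possible number, since justified representation excludes deviations with two stops. More generally, the $\beta$-approximate core can be empty for every $\beta<4/3$. Randomization removes the obstacle: every instance has a lottery that is exactly core stable ex ante. Moreover, for every $\lambda\in(0,1)$, a single lottery achieves factor $1/\lambda$ ex ante and factor $2/(1-\lambda)$ ex post.
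\end{abstract}

\section{Introduction}\label{sec:intro}

A bus line can make only a limited number of stops, and their locations determine who benefits from it. Minimizing the total travel time may leave large groups of passengers poorly served. Proportionality offers a different standard: a group comprising some fraction of the passengers should have a say over the same fraction of the stops. Its strongest common formalization is the \emph{core}, which requires that no group could make all of its members better off using only its own share.

\citet{BEL25} introduced a model of this problem in which agents travel along a single road. For the case in which riding is free, they gave an algorithm with two guarantees. Its output satisfies \emph{justified representation} (JR), meaning that no group can profitably deviate to a pair of stops. It also lies in the $2$-approximate core, meaning that no group can profitably deviate using half of its share. Whether an exactly core-stable solution always exists remained open.

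There is good reason to expect a positive answer. If each agent cares about a single point, the problem becomes proportionally fair clustering on the line, where equally spaced quantiles are exactly stable \citep{MS20}. Known examples with an empty core rely on cyclic preferences \citep{CFLM19,PPS21}, and preferences over single points of a line are single-peaked. In addition, a lone bus stop is useless to everyone, so the smallest meaningful deviations use two stops, and these are handled by JR. We show that the core can nevertheless be empty. Two terminals per agent suffice to create a majority cycle over \emph{additional} stops. Many such cycles can then be nested at different scales, so that their agents share the cost of the first two stops.

\paragraph{Our contributions}
\emph{The core can be empty.} For every riding cost $\alpha\in[0,1)$, we construct an instance with $45$ agents and a budget of $27$ stops in which every solution is blocked by five agents using three stops (Corollary~\ref{cor:empty}). This settles the existence question. For $\alpha=0$, it also shows that JR cannot be extended even to deviations with one more stop. The result holds even if the planner may place stops anywhere on the road, while deviating agents must choose among the terminals.

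\emph{Approximate core stability.} The failure is not a rounding effect. For every $\beta<4/3$, there are instances in which every solution is blocked by a coalition that spends only a $1/\beta$ fraction of its share (Theorem~\ref{thm:lower}). The best achievable factor therefore lies in $[4/3,2]$. We do not determine it exactly.

\emph{Ex-ante core stability.} If agents evaluate a lottery by their expected cost, exact core stability is always achievable, for every $\alpha$. We obtain this as one endpoint of a trade-off between ex-ante and ex-post guarantees (Theorem~\ref{thm:lottery}).

\paragraph{Related Work}
\emph{Stop placement and clustering.} The model, the fairness notions, and the factor $2$ for $\alpha=0$ are due to \citet{BEL25}. \citet{AGGV26} study stop placement in general metric spaces, where even JR can fail, and relate it to the proportionally fair clustering problem of \citet{CFLM19}. In contrast, our instances lie on the line.

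\emph{The core in committee selection.} Our counting argument follows the examples of \citet{CFLM19} and \citet{PPS21}, which take disjoint cyclic triples and a budget too small to give two candidates to each. What is new here is the realization of such triples on one road and the way they cooperate in a deviation. On the positive side, divisible public goods admit core outcomes under concave utilities \citep{Scarf67,Foley70,FGM16}. \citet{ABS26} round core-stable fractional committees using the systematic sampling method of \citet{Madow49}, and analyze the result by splitting additive single-peaked utilities into layers. We use this technique in Section~\ref{sec:lottery}. In our setting, only the best stop for each terminal matters, and we verify that the rounding loses nothing in expectation.

\section{Preliminaries}\label{sec:prelim}

For $q\in\mathbb N$, write $[q]=\{1,\dots,q\}$. An \emph{instance} consists of a set $N$ of $n$ agents, a finite set $V\subset\mathbb R$ of potential stops, a positive integer budget $b$, and a riding cost $\alpha\in[0,1)$. Each agent $i$ has two \emph{terminals} $\ell_i<r_i$, both of which belong to $V$. A \emph{solution} is a set $S\subseteq V$ with $|S|\le b$. An agent either walks the whole way or rides between two stops, so her cost for a finite set $S\subset\mathbb R$ is
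\[
c_i(S)=\min\Bigl\{r_i-\ell_i,\ \min_{x,y\in S}\bigl(|\ell_i-x|+\alpha|x-y|+|y-r_i|\bigr)\Bigr\}.
\]
Minima over the empty set are $+\infty$.

\smallskip
\noindent\textbf{Core Stability:} Let $\beta\ge1$. A nonempty coalition $M\subseteq N$ \emph{$\beta$-blocks} $S$ with a set $T\subseteq V$ if
\[
\beta\,|T|\le |M|\cdot\frac bn
\qquad\text{and}\qquad
c_i(T)<c_i(S)\quad\text{for all } i\in M.
\]
The \emph{$\beta$-core} consists of the solutions that no coalition $\beta$-blocks. For $\beta=1$, we simply speak of \emph{blocking} and of the \emph{core}.

\smallskip
\noindent\textbf{Justified Representation (JR):} A solution satisfies JR if no coalition blocks it with a set of at most two stops.

\smallskip
\noindent\textbf{Lotteries:} A \emph{lottery} is a random solution $S$. It is \emph{ex-post $\beta$-core stable} if all of its realizations lie in the $\beta$-core. It is \emph{ex-ante $\beta$-core stable} if there are no nonempty $M\subseteq N$ and $T\subseteq V$ with $\beta|T|\le|M|b/n$ and $c_i(T)<\mathbb E[c_i(S)]$ for all $i\in M$.

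\smallskip

It is convenient to separate the contributions of the two terminals. Define
\[
\varphi(z)=|z|-\alpha z=
\begin{cases}
(1-\alpha)\,z & \text{if } z\ge0,\\
(1+\alpha)\,|z| & \text{if } z\le0.
\end{cases}
\]
This function is convex, positively homogeneous, and $2$-Lipschitz, and it satisfies $\varphi(z)\ge(1-\alpha)|z|$. The \emph{excess} of agent $i$ under $S$ is
\[
e_i(S)=\min_{x\in S}\varphi(x-\ell_i)+\min_{y\in S}\varphi(r_i-y).
\]

\begin{lemma}\label{lem:excess}
For every agent $i$ and every finite $S\subset\mathbb R$,
\[
c_i(S)=\alpha(r_i-\ell_i)+\min\bigl\{(1-\alpha)(r_i-\ell_i),\ e_i(S)\bigr\}.
\]
\end{lemma}

\begin{proof}
For $x,y\in S$, consider
\[
F(x,y)=\alpha(r_i-\ell_i)+\varphi(x-\ell_i)+\varphi(r_i-y)=|\ell_i-x|+\alpha(y-x)+|y-r_i|.
\]
If $x\le y$, this is the cost of the trip via $x$ and $y$. If $x>y$, the cost of that trip is at least $F(x,y)$, and
\[
F(x,y)\ge(x-\ell_i)-\alpha(x-y)+(r_i-y)\ge r_i-\ell_i.
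\]
Hence $c_i(S)=\min\{r_i-\ell_i,\ \min_{x,y\in S}F(x,y)\}$, which is the claimed formula.
\end{proof}

\section{A Cycle among Three Agents}\label{sec:triple}

Our construction is built from triples of agents who travel from near the left end of a long road to near its right end. We describe a point by its \emph{side} $j\in\{L,R\}$ and its \emph{depth}, that is, its signed distance from that end, measured towards the middle of the road.

Suppose for the moment that both ends already have a stop. A terminal at depth $t>0$ then contributes $(1+\alpha)t$ to the excess of its agent. An additional stop at depth $z$ on the same side reduces this contribution by the \emph{saving}
\[
h_t(z)=\max\bigl\{0,\ (1+\alpha)t-\varphi(z-t)\bigr\}.
\]
Note that $h_t(0)=0$ and that $h_t(z)\le h_t(t)=(1+\alpha)t$ for all $z$.

\smallskip
\noindent\textbf{The cyclic triple:} There are three agents $A$, $B$, and $C$, whose terminals have depths $(t^L,t^R)$ equal to
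\[
A:(8,6),\qquad B:(6,8),\qquad C:(9,9).
\]

\begin{example}
For $\alpha=0$, the savings from one additional stop are as follows.
\[
\begin{array}{c|cccc}
 & (L,8) & (R,9) & (R,8) & (L,9)\\ \hline
A & 8 & 3 & 4 & 7\\
B & 4 & 7 & 8 & 3\\
C & 8 & 9 & 8 & 9
\end{array}
\]
Reading the columns cyclically, two of the three agents strictly prefer each column to the one before it.
\end{example}

The next lemma extends this observation to all riding costs and all positions of the additional stop. It also provides a uniform margin, which we need to control the interaction between different triples. From now on, let
\[
\varepsilon=\frac{1-\alpha}{2}\in\Bigl(0,\frac12\Bigr].
\]

\begin{lemma}\label{lem:triple}
Let $j\in\{L,R\}$ and $z\in\mathbb R$.
\begin{enumerate}[label=(\roman*)]
\item There are a side $j'$ and a depth $z'\in\{8,9\}$ such that two agents $i$ of the triple satisfy
$h_{t_i^{j'}}(z')\ge h_{t_i^j}(z)+\varepsilon$.
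\item All three agents $i$ satisfy $h_{t_i^L}(8)+h_{t_i^R}(8)\ge h_{t_i^j}(z)+\varepsilon$, and both terms on the left are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the sides exchanges $A$ and $B$, so we may assume that $j=L$. For (i), we distinguish two cases.

First, suppose that $|z-9|\le1/2$. Choose $(j',z')=(L,8)$ and the agents $A$ and $B$. For $t\in\{6,8\}$, we have
\[
h_t(8)=(1+\alpha)t-(1-\alpha)(8-t)\ge4.
\]
Since $z\ge 8+1/2$,
\[
h_t(z)=\max\{0,\ h_t(8)-(1-\alpha)(z-8)\}\le h_t(8)-\varepsilon.
\]

Second, suppose that $|z-9|>1/2$. Choose $(j',z')=(R,9)$ and the agents $B$ and $C$. For $C$, we have $\varphi(z-9)\ge\varepsilon$, and thus $h_9(z)\le h_9(9)-\varepsilon$. For $B$,
\[
h_8(9)=8(1+\alpha)-(1-\alpha)\ge6(1+\alpha)+1\ge h_6(z)+\varepsilon.
\]

For (ii), observe that $\varphi(8-t)\le2$ for $t\in\{6,8,9\}$, so $h_t(8)\ge(1+\alpha)t-2>0$. Since $t_i^R\ge6$, it follows that
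\[
h_{t_i^L}(8)+h_{t_i^R}(8)\ge(1+\alpha)(t_i^L+t_i^R)-4\ge(1+\alpha)t_i^L+2\ge h_{t_i^L}(z)+\varepsilon.\qedhere
\]
\end{proof}

\section{Emptiness of the Core}\label{sec:empty}

We now combine many copies of the cyclic triple at rapidly increasing scales. The budget is slightly below two stops per triple, so every solution gives at most one stop to several triples. In our deviation, the smallest of these triples buys one stop on each side. At all larger scales, these two stops take the place of the stops at the ends of the road. Each further triple can therefore add two agents to the coalition at the price of a single stop, although two agents are entitled to almost $4/3$ stops.

\smallskip
\noindent\textbf{The instance $I(G,m)$:} Fix $\alpha\in[0,1)$ and integers $G\ge m\ge1$. Let
\[
\eta=\frac{\varepsilon}{5},\qquad
\Lambda=\frac{18}{\varepsilon},\qquad
s_g=\Bigl(\frac{\Lambda}{\eta}\Bigr)^{g}\ \text{ for } g\in[G],\qquad
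D=3\Lambda s_G.
\]
For each $g\in[G]$, \emph{triple $g$} is a copy of the cyclic triple in which agent $i$ has terminals
\[
\ell_i=t_i^L\,s_g
\qquad\text{and}\qquad
r_i=D-t_i^R\,s_g.
\]
The set $V$ consists of all terminals. There are $n=3G$ agents, and the budget is $b=2G-2m+1$.

\begin{lemma}\label{lem:deviation}
In $I(G,m)$, for every $S\subset\mathbb R$ with $|S|\le b$, there are a coalition $M$ with $|M|=2m+1$ and a set $T\subseteq V$ with $|T|=m+1$ such that $c_i(T)<c_i(S)$ for all $i\in M$.
\end{lemma}

\begin{proof}
For $g\in[G]$, define the zones
\[
Z_g^L=\{x\in\mathbb R:\eta s_g<|x|\le\Lambda s_g\},
\qquad
Z_g^R=\{x\in\mathbb R:\eta s_g<|D-x|\le\Lambda s_g\}.
\]
These $2G$ sets are pairwise disjoint, because $\Lambda s_g=\eta s_{g+1}$ and $D>2\Lambda s_G$. Call triple $g$ \emph{underserved} if $S$ has at most one stop in $Z_g^L\cup Z_g^R$. At least $m$ triples are underserved, as otherwise $|S|\ge2(G-m+1)>b$.

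For an underserved triple $g$, let $j_g$ be the side of its stop and let $z_gs_g$ be the depth of that stop. If there is no such stop, set $j_g=L$ and $z_g=0$. For an agent $i$ of triple $g$, write
\[
w_i=(1+\alpha)(t_i^L+t_i^R)
\qquad\text{and}\qquad
\sigma_i=h_{t_i^{j_g}}(z_g).
\]
We first show that the remaining stops of $S$ are of little use to this agent.

\begin{claim}
Every agent $i$ of an underserved triple $g$ satisfies $e_i(S)\ge(w_i-\sigma_i-4\eta)\,s_g$.
\end{claim}

To prove the claim, fix a side $j$ and write $t=t_i^j$. Consider a stop of $S$ whose depth with respect to side $j$ is $zs_g$. Using it for this terminal contributes $\varphi(z-t)s_g$ to the excess. There are three possibilities.
\begin{itemize}
\item If $|z|\le\eta$, then $\varphi(z-t)\ge(1+\alpha)t-2\eta$, since $\varphi$ is $2$-Lipschitz.
\item If $|z|>\Lambda$, then $\varphi(z-t)\ge2\varepsilon(\Lambda-9)=36-18\varepsilon\ge18\ge(1+\alpha)t$.
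\item Otherwise, the stop lies in $Z_g^j$. Then $(j,z)=(j_g,z_g)$, and $\varphi(z-t)\ge(1+\alpha)t-\sigma_i$.
\end{itemize}
The third possibility occurs for at most one side. Adding the bounds for the two sides proves the claim.

We now construct the deviation. Choose underserved triples $g_1<\dots<g_m$. Put all three agents of triple $g_1$ into $M$, and put the stops $8s_{g_1}$ and $D-8s_{g_1}$ into $T$. For each $g\in\{g_2,\dots,g_m\}$, apply Lemma~\ref{lem:triple}(i) to $(j_g,z_g)$. Add the two resulting agents of triple $g$ to $M$, and add the stop at depth $z's_g$ on side $j'$ to $T$. All these stops are distinct terminals, so $T\subseteq V$, $|T|=m+1$, and $|M|=2m+1$.

We next verify that every agent $i\in M$ of triple $g$ satisfies
\begin{equation}\label{eq:T}
e_i(T)\le(w_i-\sigma_i-\varepsilon)\,s_g.
\end{equation}
Whenever $h_t(z)>0$, we have $\varphi(z-t)=(1+\alpha)t-h_t(z)$. For $g=g_1$, inequality~\eqref{eq:T} therefore follows from Lemma~\ref{lem:triple}(ii). For $g>g_1$, let the agent use the stop of her own triple on side $j'$. By Lemma~\ref{lem:triple}(i), this contributes at most $\bigl((1+\alpha)t_i^{j'}-\sigma_i-\varepsilon\bigr)s_g$. On the opposite side $j''$, let her use the stop of triple $g_1$. Its depth $8s_{g_1}$ lies between $0$ and $t_i^{j''}s_g$, so it contributes at most $(1+\alpha)t_i^{j''}s_g$. The two bounds add up to~\eqref{eq:T}.

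Since $4\eta<\varepsilon$, the claim and~\eqref{eq:T} give $e_i(T)<e_i(S)$ for all $i\in M$. Finally, every such agent prefers $T$ to walking:
\[
e_i(T)\le w_is_g\le36s_G<2\varepsilon(D-18s_G)\le(1-\alpha)(r_i-\ell_i),
\]
where we used $2\varepsilon D=108s_G$ and $\varepsilon\le1/2$. By Lemma~\ref{lem:excess}, $c_i(T)<c_i(S)$ for all $i\in M$.
\end{proof}

It remains to choose the parameters so that the coalition can afford its deviation.

\begin{theorem}\label{thm:lower}
Let $\alpha\in[0,1)$, let $k\ge3$ be an integer, and let $1\le\beta<\frac43-\frac{2}{3k}$. There is an instance in which every solution is $\beta$-blocked with a set of $k$ stops. In particular, the $\beta$-core can be empty for every $\beta\in[1,4/3)$.
\end{theorem}

\begin{proof}
Let $m=k-1$. In $I(G,m)$, the deviation of Lemma~\ref{lem:deviation} satisfies
\[
\frac{|M|\,b}{|T|\,n}=\frac{2k-1}{k}\cdot\frac{2G-2k+3}{3G}.
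\]
As $G\to\infty$, this tends to $\frac{4k-2}{3k}>\beta$. Thus, for sufficiently large $G$, we have $\beta|T|\le|M|b/n$ for the deviation from every solution.
\end{proof}

For the exact core, an instance of moderate size suffices.

\begin{corollary}\label{cor:empty}
For every $\alpha\in[0,1)$, there is an instance with $n=45$ and $b=27$ in which every solution is blocked by five agents with three stops. Hence, the core can be empty.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:deviation} to $I(15,2)$. Five agents are entitled to $5\cdot27/45=3$ stops.
\end{proof}

For $\alpha=0$, \citet{BEL25} prove that every instance has a solution satisfying JR. Together with Corollary~\ref{cor:empty}, this shows that, for $\alpha=0$, stability against all deviations with at most $k$ stops can be guaranteed if and only if $k\le2$.

\section{Ex-ante Core Stability}\label{sec:lottery}

In this section, we show that lotteries escape the impossibility. As in the approach of \citet{ABS26} to committee elections, we choose a stable fractional outcome and round it along the line.

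A \emph{fractional solution} is a vector $p\in\mathbb R_{\ge0}^V$, and we write $p(H)=\sum_{v\in H}p_v$. An \emph{interval} of $V$ is a set of potential stops that are consecutive on the road. For an agent $i$ and $\tau\ge0$, let
\[
H_{i,\tau}^L=\{v\in V:\varphi(v-\ell_i)\le\tau\}
\qquad\text{and}\qquad
H_{i,\tau}^R=\{v\in V:\varphi(r_i-v)\le\tau\}.
\]
Both sets are intervals because $\varphi$ is convex. With $\Phi=2(\max V-\min V)$, define
\[
u_i(p)=\int_0^{\Phi}\Bigl(\min\{1,p(H_{i,\tau}^L)\}+\min\{1,p(H_{i,\tau}^R)\}\Bigr)\,d\tau.
\]
The function $u_i$ is continuous, concave, and nondecreasing. A nonempty set $S\subseteq V$ meets $H_{i,\tau}^L$ exactly when $\tau\ge\min_{x\in S}\varphi(x-\ell_i)$, and similarly for $H_{i,\tau}^R$. Both minima are at most $\Phi$, so the incidence vector of $S$ satisfies
\begin{equation}\label{eq:layers}
u_i(\mathbf 1_S)=2\Phi-e_i(S).
\end{equation}

The following lemma is a standard consequence of the theorem of \citet{Scarf67}. We include the derivation in Appendix~\ref{app:lottery}.

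\begin{lemma}\label{lem:fractional}
For every $Q\ge0$, there is a fractional solution $p^*$ with $p^*(V)=Q$ such that no nonempty coalition $M$ and fractional solution $q$ satisfy both $q(V)\le Q|M|/n$ and $u_i(q)>u_i(p^*)$ for all $i\in M$.
\end{lemma}

\noindent\textbf{Systematic rounding \citep{Madow49}:} Let $p(V)=b$, and list the potential stops as $v_1<\dots<v_{|V|}$. Set $P_0=0$ and $P_a=p_{v_1}+\dots+p_{v_a}$. For a uniformly random $\theta\in[0,1)$, output the set $S$ of all $v_a$ for which $[P_{a-1},P_a)$ meets $\theta+\mathbb Z$.

\smallskip

The output has between $1$ and $b$ stops. The next lemma shows that it preserves all the functions $u_i$ in expectation, although they are not linear.

\begin{lemma}\label{lem:rounding}
Let $S$ be obtained from $p$ by systematic rounding. Every realization of $S$ meets every interval $H$ with $p(H)\ge1$. Moreover, $\mathbb E[u_i(\mathbf 1_S)]=u_i(p)$ for every agent $i$.
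\end{lemma}

\begin{proof}
The stops of an interval $H$ correspond to a half-open subinterval of $[0,b)$ of length $p(H)$. This subinterval meets $\theta+\mathbb Z$ for every $\theta$ if $p(H)\ge1$, and with probability $p(H)$ otherwise. Thus,
\[
\mathbb E\bigl[\min\{1,|S\cap H|\}\bigr]=\min\{1,p(H)\}.
\]
Applying this to $H_{i,\tau}^L$ and $H_{i,\tau}^R$ and integrating over $\tau$ completes the proof.
\end{proof}

To obtain an ex-post guarantee as well, we spread part of the budget evenly over the terminals. This part of the argument is a fractional version of the quantile rule of \citet{BEL25}.

\begin{theorem}\label{thm:lottery}
Every instance has an ex-ante core-stable lottery. Moreover, for every $\lambda\in(0,1)$, it has a lottery that is ex-ante $\frac1\lambda$-core stable and ex-post $\frac{2}{1-\lambda}$-core stable.
\end{theorem}

\begin{proof}
Let $\lambda\in(0,1]$, where $\lambda=1$ corresponds to the first statement. Take $p^*$ from Lemma~\ref{lem:fractional} with $Q=\lambda b$. Let $n_v$ be the number of agents with a terminal at $v$, and set
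\[
p_v=p_v^*+\frac{(1-\lambda)b}{2n}\,n_v.
\]
Then $p(V)=b$. Let $S$ be obtained from $p$ by systematic rounding.

For the ex-ante guarantee, suppose that a nonempty coalition $M$ and a set $T$ satisfy $|T|\le\lambda b|M|/n$ and $c_i(T)<\mathbb E[c_i(S)]$ for all $i\in M$. For each such agent, $c_i(T)<r_i-\ell_i$. Hence $T$ is nonempty, and Lemma~\ref{lem:excess} yields
\[
\alpha(r_i-\ell_i)+e_i(T)=c_i(T)<\mathbb E[c_i(S)]\le\alpha(r_i-\ell_i)+\mathbb E[e_i(S)].
\]
By~\eqref{eq:layers} and Lemma~\ref{lem:rounding}, it follows that $u_i(\mathbf 1_T)>u_i(p)\ge u_i(p^*)$ for all $i\in M$. This contradicts the choice of $p^*$.

For the ex-post guarantee, let $\lambda<1$ and fix a realization $S$. A \emph{gap} is a maximal interval of $V$ that is disjoint from $S$. By Lemma~\ref{lem:rounding}, every gap $H$ has $p(H)<1$. Thus, fewer than $\frac{2n}{(1-\lambda)b}$ agents have a terminal in $H$.

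Suppose that all agents of a nonempty coalition $M$ strictly prefer $T$ to $S$, and let $i\in M$. By Lemma~\ref{lem:excess}, $e_i(T)<e_i(S)$. So, for one of her terminals, some $v\in T$ contributes strictly less to her excess than every stop of $S$. Any point of the closed segment between that terminal and $v$ contributes at most as much as $v$. This segment therefore contains no stop of $S$, and the terminal lies in the same gap as $v$. At most $|T|$ gaps contain a stop of $T$, so
\[
|M|<|T|\cdot\frac{2n}{(1-\lambda)b}.
\]
Hence, $M$ does not $\frac{2}{1-\lambda}$-block $S$ with $T$.
\end{proof}

The ex-post argument also applies to $\lambda=0$, where it recovers the factor $2$ of \citet{BEL25} for every $\alpha\in[0,1)$. By Theorem~\ref{thm:lower}, no ex-post factor below $4/3$ can be guaranteed, whatever is required ex ante.

\section{Conclusion}

The core of the bus stop model can be empty for every riding cost $\alpha\in[0,1)$. When riding is free, the boundary is sharp: deviations with two stops can always be prevented, while deviations with three cannot. The obstruction survives approximation up to a factor of $4/3$, but it disappears when agents evaluate lotteries in expectation.

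Three questions remain open. The first is the optimal approximation factor, which lies between $4/3$ and $2$. The second is whether JR is always achievable for $\alpha>0$, which our construction does not address because it needs three stops. The third is whether an ex-ante core-stable lottery can be computed efficiently, as our proof relies on Scarf's theorem.

\appendix

\section{Missing Proofs of Section~\ref{sec:lottery}}\label{app:lottery}

We use the theorem of \citet{Scarf67} in the following form. For every nonempty $M\subseteq N$, let $W(M)\subseteq\mathbb R^N$ be nonempty, closed, and downward closed. Assume that membership in $W(M)$ depends only on the coordinates in $M$, and that these coordinates are bounded from above on $W(M)$. A family $\mathcal B$ of coalitions is \emph{balanced} if there are weights $\delta_M\ge0$ with $\sum_{M\in\mathcal B:\,i\in M}\delta_M=1$ for every $i\in N$. Suppose that $\bigcap_{M\in\mathcal B}W(M)\subseteq W(N)$ for every balanced family $\mathcal B$. Then there is a vector $a\in W(N)$ for which no nonempty $M$ and $a'\in W(M)$ satisfy $a_i'>a_i$ for all $i\in M$.

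\begin{proof}[Proof of Lemma~\ref{lem:fractional}]
Let $W(M)$ consist of all $a\in\mathbb R^N$ for which some fractional solution $q$ with $q(V)\le Q|M|/n$ satisfies $a_i\le u_i(q)$ for all $i\in M$. The feasible vectors $q$ form a nonempty compact set and the functions $u_i$ are continuous, so the sets $W(M)$ have the required properties.

Let $\mathcal B$ be balanced with weights $\delta_M$. Suppose that $a\in W(M)$ for every $M\in\mathcal B$, as witnessed by $q^M$. Define $q=\sum_{M\in\mathcal B}\delta_Mq^M$. Then
\[
q(V)\le\frac Qn\sum_{M\in\mathcal B}\delta_M|M|=Q.
\]
For each agent $i$, monotonicity and concavity give
\[
u_i(q)\ \ge\ u_i\Bigl(\sum_{M\in\mathcal B:\,i\in M}\delta_Mq^M\Bigr)\ \ge\sum_{M\in\mathcal B:\,i\in M}\delta_M\,u_i(q^M)\ \ge\ a_i.
\]
Hence $a\in W(N)$, and Scarf's theorem applies. Let $p^*$ witness that the resulting vector belongs to $W(N)$, and increase one coordinate of $p^*$ if necessary so that $p^*(V)=Q$. This decreases no utility, so $p^*$ has the stated property.
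\end{proof}

\end{document}
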